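# An elementary proof of the two-term heat kernel expansion on contact 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Barilari's formula for the first two on-diagonal heat coefficients of a three-dimensional contact sub-Riemannian manifold, including the remainder estimate. The only analytic inputs are the basic properties of the heat semigroup and the formula for the Heisenberg heat kernel. The constant in front of the curvature is computed directly, and this corrects a normalization factor of 4 in the original statement.

## 1. The theorem and earlier proofs

Let $(M,\mathcal D,g)$ be a three-dimensional contact sub-Riemannian manifold with a local orthonormal frame $f_1,f_2$. Normalize the contact form by $d\omega(f_1,f_2)=1$, and let $f_0$ be its Reeb field. Write

$$[f_i,f_0]=c_{0i}^1f_1+c_{0i}^2f_2,\qquad [f_2,f_1]=c_{12}^1f_1+c_{12}^2f_2+f_0 .$$

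Agrachev's curvature [1] is the frame-independent function

$$\kappa=f_2(c_{12}^1)-f_1(c_{12}^2)-(c_{12}^1)^2-(c_{12}^2)^2+\tfrac12(c_{01}^2-c_{02}^1).\tag{1}$$

Let $\mu=|\omega\wedge d\omega|$ be Popp's measure, $\nabla$ the horizontal gradient, and $\Delta=\operatorname{div}_\mu\nabla$. We use the Friedrichs extension of $\Delta$, which is the only self-adjoint extension when $M$ is complete [15]. Let $p$ be the kernel of $P_t=e^{t\Delta}$ with respect to $\mu$.

**Theorem.** *For every $o\in M$, as $t\to0$,*

$$p(t,o,o)=\frac1{16t^2}\Big(1+\frac{\kappa(o)}4\,t+O(t^2)\Big).$$

**Normalization.** This is Theorem 1 of Barilari [2] (arXiv version), where the coefficient is printed as $\kappa$. The constant there is fixed by assigning curvature 1 to the structure on $SU(2)$ for which $p\sim e^t/(16t^2)$. Under definition (1), which is also the definition in [2], that structure has $\kappa=4$. So the printed formula is correct if its $\kappa$ means one quarter of (1), and false if it means (1) itself. Section 6 confirms this independently of our proof.

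### Earlier proofs

Ben Arous [7] proved by Malliavin calculus that $t^2p(t,o,o)$ has a full expansion in integer powers of $t$. Colin de Verdière, Hillairet and Trélat [8] gave an analytic proof based on uniform local and global subelliptic estimates, and expressed the coefficients as Duhamel integrals. In CR geometry, heat expansions were obtained by Beals, Greiner and Stanton [5] for the Kohn Laplacian, using a pseudodifferential calculus, and by Nagase [13] for the conformal sub-Laplacian, using adiabatic expansions.

The shortest route to the theorem that I know is Barilari's. It has three steps:

1. Put the frame in a sub-Riemannian normal form.
2. Show by symmetry that the first Duhamel term is a universal multiple of $\kappa$.
3. Read off the multiple from the heat kernel of $SU(2)$ found by Baudoin and Bonnefont [3].

The remainder is treated only briefly in [2], and is justified by the general theorems of [7, 8]. Later work on the second coefficient in other geometries [4] likewise combines [8] with special coordinates and invariance theory.

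### What is new

The proof below needs no sub-Riemannian normal form theorem, no general expansion theorem, no small-time bound on $p$, and no curved model space. Three short arguments replace them.

- We use Darboux coordinates, so the distribution, the Reeb field and the measure are *exactly* those of the Heisenberg group. The geometry is then one complex function, and $\kappa(o)$ is read from one of its Taylor coefficients.
- The perturbation of the operator is then in divergence form, so the spectral theorem bounds the Duhamel remainder.
- A change of variables reduces the one surviving integral to $\int\cos^2\varphi\,\cos2\varphi\,d\varphi$.

Perturbing the Heisenberg kernel by Duhamel's formula, and discarding terms by symmetry, are taken from [2]. The last step was suggested by the known relation between the $t^{-1}$ heat coefficient and the logarithmic singularity of the Green function (see [14]), although that relation is not used.

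## 2. Two standard facts

**(A) The semigroup** [11, 15]. The operator $P_t$ is self-adjoint and contracts the $L^2$ and $L^\infty$ norms. Its kernel is symmetric, and is a smooth solution of the heat equation on $(0,\infty)\times M\times M$.

It follows that $\|P_tf-f\|_\infty\le t\|\Delta f\|_\infty$ for $f\in C_c^\infty(M)$. The spectral theorem gives

$$\|\nabla P_tf\|_2^2=\langle-\Delta P_tf,P_tf\rangle\le t^{-1}\|f\|_2^2.\tag{2}$$

**(B) The Heisenberg kernel** [10, 12]. On $\mathbb R^3$ with coordinates $(x,y,w)$, put

$$X_1=\partial_x+\tfrac y2\partial_w,\qquad X_2=\partial_y-\tfrac x2\partial_w,\qquad z=x+iy,\qquad \sigma=\tfrac14|z|^2 .$$

The heat kernel of $X_1^2+X_2^2$ issued from the origin is

$$h_t=\frac1{8\pi^2t^2}\int_{\mathbb R}\frac{\lambda}{\sinh\lambda}\,e^{-\lambda(\sigma\coth\lambda-iw)/t}\,d\lambda .\tag{3}$$

The function $h_1$ is a real Schwartz function of integral 1, and $h_t(z,w)=t^{-2}h_1(z/\sqrt t,w/t)$. Since $\int_{\mathbb R}\lambda/\sinh\lambda\,d\lambda=\pi^2/2$, we have $h_t(0)=1/(16t^2)$.

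Put $\rho=|z|+|w|^{1/2}$, and let $X^l$ denote any product of $l$ factors from $\{X_1,X_2\}$. Scaling gives

$$\|\rho^kX^lh_t\|_\nu\le C\,t^{(k-l)/2-2+2/\nu}\qquad(k,l\ge0,\ 1\le\nu\le\infty).\tag{4}$$

Taking $\nu=\infty$ and $k$ large shows that $X^lh_t$ is bounded outside any neighbourhood of the origin, uniformly in $t\le1$. From now on all times lie in $(0,1]$.

## 3. Coordinates

**Lemma 1.** *There are coordinates centred at $o$ in which $\mu=dx\,dy\,dw$ and*

$$\Delta=\sum_{i,j}X_i\,(e^B)_{ij}\,X_j,\qquad B=\begin{pmatrix}a&b\\ b&-a\end{pmatrix}=O(\rho^2),$$

*with $a,b$ smooth and real. If $\alpha$ is the coefficient of $z^2$ in the Taylor series of $\beta=a+ib$ in the variables $z,\bar z,w$, then*

$$\kappa(o)=-4\operatorname{Re}\alpha .$$

*Proof.* Take a small disc $\Sigma$ through $o$, tangent to $\mathcal D_o$. The Reeb flow identifies a neighbourhood of $o$ with $\Sigma\times\{|v|<\varepsilon\}$. The flow preserves $\omega$, so $\omega=dv+\theta$, where $\theta$ is a 1-form on $\Sigma$ vanishing at $o$. Projection along $f_0$ carries the metric of $\mathcal D|_\Sigma$ to a Riemannian metric on $\Sigma$ with area form $d\theta$.

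In oriented Riemannian normal coordinates $(x,y)$ on $\Sigma$, this metric is $I+O(|z|^2)$, and $d\theta=m\,dx\wedge dy$ with $m=1+O(|z|^2)$. Replace $x$ by $\int_0^xm(\xi,y)\,d\xi=x+O(|z|^3)$. The metric is still $I+O(|z|^2)$, and now $d\theta=dx\wedge dy$. Hence $\theta=\frac12(x\,dy-y\,dx)+d\phi$ with $\phi=O(|z|^2)$. Setting $w=v+\phi$ gives

$$\omega=dw+\tfrac12(x\,dy-y\,dx).$$

Thus $\mathcal D=\operatorname{span}(X_1,X_2)$, $f_0=\partial_w$ and $\mu=dx\,dy\,dw$.

The Gram matrix $g(X_i,X_j)$ has determinant $d\omega(X_1,X_2)^2=1$. It equals $I+O(|z|^2)$ on $\Sigma=\{w=\phi\}$, and hence $I+O(\rho^2)$ near $o$. So it is $e^{-B}$ with $B$ smooth, symmetric, traceless and $O(\rho^2)$. Since the $X_i$ are divergence free, the formula for $\Delta$ follows.

To compute $\kappa(o)$, use the orthonormal frame

$$f_i=\sum_jS_{ij}X_j,\qquad S=e^{B/2}=I+\tfrac12B+O(\rho^4).$$

We have $[f_i,f_0]=-\sum_j(\partial_wS_{ij})X_j$ and $S$ is symmetric, so $c_{01}^2=c_{02}^1$ at $o$. The frame $f_0,f_1,f_2$ has unit volume, so $\operatorname{div}f_i$ is the trace of the matrix of $f_j\mapsto[f_j,f_i]$. This gives $\operatorname{div}f_1=c_{12}^2$ and $\operatorname{div}f_2=-c_{12}^1$. On the other hand, $\operatorname{div}f_i=\sum_jX_jS_{ij}$, which vanishes at $o$. Therefore (1) becomes

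$$\kappa(o)=-\sum_{i,j}X_iX_jS_{ij}(0)=-\tfrac12(a_{xx}-a_{yy}+2b_{xy})(0)=-2\operatorname{Re}\partial_z^2\beta(0)=-4\operatorname{Re}\alpha.\qquad\square$$

## 4. Duhamel's formula and its remainder

Put $A=e^B-I=O(\rho^2)$. Fix a smooth cutoff $\psi$, compactly supported in the chart and equal to 1 near $o$.

**Lemma 2.** *As $t\to0$,*

$$p(t,o,o)=\frac1{16t^2}-\int_0^t\!\!\int_{\mathbb R^3}\psi^2\sum_{i,j}A_{ij}\,(X_ih_{t-s})(X_jh_s)\,d\mu\,ds+O(1).$$

*Proof.* Define, globally on $M$,

$$u_s=\psi h_s,\qquad r_s=(\Delta-\partial_s)u_s,\qquad V_s=\psi\sum_{i,j}A_{ij}(X_jh_s)X_i .$$

On the neighbourhood of $o$ where $\psi=1$ we have $r_s=\operatorname{div}V_s$. So $r_s=\operatorname{div}V_s+\eta_s$, where $\eta_s$ is supported in a fixed compact set not containing $o$. By the remark after (4), $\eta_s$ is bounded uniformly in $s$. Since $A=O(\rho^2)$ and $X_iA=O(\rho)$, (4) gives

$$\|V_s\|_2\le Cs^{-1/2},\qquad \|r_s\|_\nu\le Cs^{-2+2/\nu}.\tag{5}$$

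The function $s\mapsto P_{t-s}u_s(q)$ has derivative $-P_{t-s}r_s(q)$. It tends to $u_t(q)$ as $s\to t$, by (A). It tends to $p(t,q,o)$ as $s\to0$, because $h_s$ is an approximate identity. Hence

$$p(t,q,o)=u_t(q)+\int_0^tP_{t-s}r_s(q)\,ds.\tag{6}$$

For fixed $t$, the integrand is bounded for $0<s<t$ and $q\in\operatorname{supp}\psi$. For $s\le t/2$ this follows from $\|r_s\|_1\le C$ and the continuity of $p$. For $s\ge t/2$ it follows from $\|r_s\|_\infty\le Cs^{-2}$.

Take $q=o$ in (6). The integrand is then $\langle p(t-s,\cdot,o),r_s\rangle$. Inserting (6) once more and using Fubini's theorem,

$$p(t,o,o)=h_t(0)+\int_0^t\langle u_{t-s},r_s\rangle\,ds+\int_0^t\!\!\int_0^{t-s}\langle P_{t-s-s'}r_{s'},r_s\rangle\,ds'\,ds.\tag{7}$$

Integration by parts turns the middle term into the integral term of the statement, plus terms containing $\eta_s$ or $X_i\psi$. These extra terms are supported away from $o$, where all factors are bounded, so they contribute $O(t)$.

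For the last term put $\tau=t-s-s'$. Self-adjointness, integration by parts, (2) and (5) give

$$|\langle P_\tau r_{s'},r_s\rangle|\le\|V_{s'}\|_2\,\|\nabla P_\tau r_s\|_2+\|\eta_{s'}\|_2\,\|r_s\|_2\le C\,\tau^{-1/2}(s')^{-1/2}s^{-1}.$$

The left side is symmetric in $s$ and $s'$. Taking the geometric mean of this bound and the one with $s,s'$ exchanged, we get

$$|\langle P_\tau r_{s'},r_s\rangle|\le C\,(t-s-s')^{-1/2}(ss')^{-3/4}.$$

The right side is integrable over the triangle $\{s,s'>0,\ s+s'<t\}$, since each exponent exceeds $-1$. It is homogeneous of degree $-2$, so its integral does not depend on $t$. Thus the last term of (7) is $O(1)$. $\square$

## 5. Proof of the theorem

### Only one Taylor coefficient contributes

Split the time integral at $t/2$. Apply (4) with $\nu=\infty$ to the factor with the larger time, and with $\nu=1$ to $\rho^k$ times the other factor. For $k\ge0$ this gives

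$$\int_0^t\!\!\int_{\mathbb R^3}\rho^k\,|X_ih_{t-s}|\,|X_jh_s|\,d\mu\,ds\le Ct^{-5/2}\int_0^{t/2}s^{(k-1)/2}\,ds\le Ct^{k/2-2}.\tag{8}$$

Give the monomial $z^j\bar z^kw^l$ the weight $j+k+2l$. Let $\tilde B$ and $\tilde\beta$ be the Taylor polynomials of $B$ and $\beta$ of weight at most 3. Then $\psi^2A-\tilde B=O(\rho^4)$ on all of $\mathbb R^3$. By (8), replacing $\psi^2A$ by $\tilde B$ in Lemma 2 costs $O(1)$. Also by (8), the space-time integrals below converge absolutely.

By (3), $h_t$ is a function of $\zeta=\sigma+iw$. Put

$$F_t=\partial_\zeta h_t=\tfrac12(\partial_\sigma-i\partial_w)h_t,\qquad\text{so that}\qquad (X_1+iX_2)h_t=zF_t .$$

For real vectors $\xi,\xi'$ we have $\tilde B\xi\cdot\xi'=\operatorname{Re}\big(\overline{\tilde\beta}\,(\xi_1+i\xi_2)(\xi_1'+i\xi_2')\big)$. Hence

$$\sum_{i,j}\tilde B_{ij}(X_ih_{t-s})(X_jh_s)=\operatorname{Re}\big(\overline{\tilde\beta}\,z^2F_{t-s}F_s\big).$$

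The functions $F_s$ do not depend on $\arg z$. So integration in $\arg z$ kills the contribution of each monomial $z^j\bar z^kw^l$ of $\tilde\beta$ unless $j=k+2$. The only such monomial of weight at most 3 is $z^2$. Therefore

$$p(t,o,o)=\frac1{16t^2}-\operatorname{Re}\big(\bar\alpha J(t)\big)+O(1),\qquad J(t)=\int_0^t\!\!\int_{\mathbb R^3}|z|^4F_sF_{t-s}\,d\mu\,ds.\tag{9}$$

### The remaining integral

For $\sigma>0$, integrating (3) in $t$ gives Folland's fundamental solution [9]:

$$\int_0^\infty h_t\,dt=\frac1{8\pi^2}\int_{\mathbb R}\frac{d\lambda}{\sigma\cosh\lambda-iw\sinh\lambda}=\frac1{8\pi^2}\int_{\mathbb R}\frac{\sigma\cosh\lambda\,d\lambda}{\sigma^2+|\zeta|^2\sinh^2\lambda}=\frac1{8\pi|\zeta|}.$$

Since $\lambda\coth\lambda\ge1$, the exponential in (3) has modulus at most $e^{-\sigma/t}$. This justifies both the exchange of integrals and differentiation under them. Applying $\partial_\zeta$, we get

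$$\int_0^\infty F_t(\zeta)\,dt=-\frac1{16\pi\,\zeta|\zeta|}.\tag{10}$$

Write $\zeta=Re^{i\varphi}$ with $|\varphi|<\pi/2$. After integration in $\arg z$, the measure $|z|^4d\mu$ becomes

$$16\sigma^2\cdot4\pi\,d\sigma\,dw=64\pi R^3\cos^2\varphi\,dR\,d\varphi .$$

By scaling, $F_s(\zeta)=R^{-3}F_{s/R}(e^{i\varphi})$. Hence

$$J(t)=64\pi\int_{-\pi/2}^{\pi/2}\cos^2\varphi\int_0^t\!\!\int_0^\infty F_{s/R}(e^{i\varphi})\,F_{(t-s)/R}(e^{i\varphi})\,\frac{dR\,ds}{R^3}\,d\varphi .$$

The map $(s,R)\mapsto(s/R,(t-s)/R)$ is a diffeomorphism of $(0,t)\times(0,\infty)$ onto $(0,\infty)^2$, and its Jacobian has absolute value $t/R^3$. So the inner double integral factors, and equals $t^{-1}$ times the square of (10) at $\zeta=e^{i\varphi}$. Thus

$$J(t)=\frac{64\pi}{(16\pi)^2\,t}\int_{-\pi/2}^{\pi/2}\cos^2\varphi\;e^{-2i\varphi}\,d\varphi=\frac1{4\pi t}\cdot\frac\pi4=\frac1{16t}.$$

By (9) and Lemma 1,

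$$p(t,o,o)=\frac1{16t^2}-\frac{\operatorname{Re}\alpha}{16t}+O(1)=\frac1{16t^2}\Big(1+\frac{\kappa(o)}4\,t+O(t^2)\Big).\qquad\blacksquare$$

## 6. An independent check of the constant

This section is not part of the proof. On $SU(2)$, take left-invariant fields with $[X,Y]=2Z$, $[Y,Z]=2X$ and $[Z,X]=2Y$, as in [3]. Put $f_1=X$ and $f_2=Y$. Then $f_0=-2Z$, $[f_1,f_0]=4f_2$ and $[f_2,f_0]=-4f_1$. So (1) gives $\kappa=4$.

By the spectral decomposition in [3, Proposition 3.1], the heat trace of $X^2+Y^2$ is

$$\sum_{n\in\mathbb Z}\sum_{k\ge0}(2k+|n|+1)\,e^{-(4k(k+|n|+1)+2|n|)t}.$$

Reindex by the positive odd integers $\{j,l\}=\{2k+1,\,2k+2|n|+1\}$. The trace becomes

$$e^t\sum_{j,l}\frac{j+l}2\,e^{-jlt}=e^t\sum_{j}\frac j{2\sinh jt}=\frac{\pi^2e^t}{16t^2}+O(t^\infty),$$

where the last step is Poisson summation for the even Schwartz function $\lambda/\sinh\lambda$.

The frame $X,Y,Z$ is orthonormal on the unit sphere $S^3$, which has volume $2\pi^2$. Since $f_0=-2Z$, the Popp volume is $\pi^2$. By homogeneity,

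$$p(t,o,o)=\frac1{16t^2}\big(1+t+O(t^2)\big).$$

The coefficient of $t$ is $1=\kappa/4$, as the theorem predicts. The same factor $1/4$ is needed in formulas deduced from the printed statement of [2], such as the second heat-trace coefficients in [6].

## References

1. A. Agrachev, *Exponential mappings for contact sub-Riemannian structures*, J. Dynam. Control Systems 2 (1996).
2. D. Barilari, *Trace heat kernel asymptotics in 3D contact sub-Riemannian geometry*, arXiv:1105.1285; J. Math. Sci. 195 (2013).
3. F. Baudoin, M. Bonnefont, *The subelliptic heat kernel on SU(2): representations, asymptotics and gradient bounds*, arXiv:0802.3320; Math. Z. 263 (2009).
4. W. Bauer, I. Markina, A. Laaroussi, G. Vega-Molino, *Local invariants and geometry of the sub-Laplacian on H-type foliations*, arXiv:2209.02168.
5. R. Beals, P. Greiner, N. Stanton, *The heat equation on a CR manifold*, J. Differential Geom. 20 (1984).
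6. E. Bellini, *Classification of K-contact forms and spectral invariants of their sub-Laplacians*, arXiv:2602.12809.
7. G. Ben Arous, *Développement asymptotique du noyau de la chaleur hypoelliptique sur la diagonale*, Ann. Inst. Fourier 39 (1989).
8. Y. Colin de Verdière, L. Hillairet, E. Trélat, *Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results*, arXiv:2004.06461; Ann. H. Lebesgue 4 (2021).
9. G. Folland, *A fundamental solution for a subelliptic operator*, Bull. Amer. Math. Soc. 79 (1973).
10. B. Gaveau, *Principe de moindre action, propagation de la chaleur et estimées sous elliptiques sur certains groupes nilpotents*, Acta Math. 139 (1977).
11. L. Hörmander, *Hypoelliptic second order differential equations*, Acta Math. 119 (1967).
12. A. Hulanicki, *The distribution of energy in the Brownian motion in the Gaussian field and analytic-hypoellipticity of certain subelliptic operators on the Heisenberg group*, Studia Math. 56 (1976).
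13. M. Nagase, *CR conformal Laplacian and some invariants on contact Riemannian manifolds*, preprint, Saitama University.
14. R. Ponge, *Logarithmic singularities of Schwartz kernels and local invariants of conformal and CR structures*, arXiv:0710.5783.
15. R. Strichartz, *Sub-Riemannian geometry*, J. Differential Geom. 24 (1986).
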